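\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}[1]{\mathbb I[#1]}
\newcommand{\event}{\mathcal E}
\newcommand{\kn}[1]{\|#1\|_{(k)}}

\title{On Robustness to $k$-wise Independence of\\ Quicksort and Randomized Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much independence Quicksort needs in its choice of pivots. Karloff and Raghavan (1993) obtained $O(n\log n)$ expected comparisons from $5$-wise independence, and Knudsen and St\"ockel (2015) from $4$-wise independence. For pairwise and $3$-wise independence their work left a gap between $n\log n$ and $n\log^2 n$, and a corresponding gap for treaps.

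We show that the answer is exactly $3$. Under any $3$-wise independent source, Quicksort makes $O(n\log n)$ expected comparisons, Quickselect makes $O(n)$, and every key of a treap has expected depth $O(\log n)$. Pairwise independence can lose a logarithmic factor in each bound. In contrast, skip lists need $4$-wise independence. For every fixed $k$ we also determine, up to a constant factor, the worst-case expected height of a treap with $k$-wise independent real priorities. It is $n^{1/2}$, $n^{2/5}$ and $n^{2/7}$ for $k=2,3,4$.
\end{abstract}

\section{Introduction}

Mutual independence is the default assumption in the analysis of randomized algorithms, but implementations usually derive all their random choices from a short seed. The standard way to close this gap is to prove that a guarantee holds for every $k$-wise independent source, with $k$ as small as possible. For linear probing the exact answer is known: $5$-wise independence suffices~\cite{PPR} and $4$-wise independence does not~\cite{PT}.

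For Quicksort the question goes back to Karloff and Raghavan~\cite{KR}, who proved that $k=5$ suffices. The best result since then is due to Knudsen and St\"ockel~\cite{KS}. They proved that $k=4$ suffices for Quicksort and for treaps. For $k=2,3$ they bounded the cost of Quicksort by $O(n\log^2 n)$, against the trivial lower bound $\Omega(n\log n)$.\footnote{One sentence in the introduction of the arXiv version of~\cite{KS} writes the $n\log^2 n$ bound for $k=2,3$ with an $\Omega$. Their Table~2 lists it as an upper bound, with $\Omega(n\log n)$ as the lower bound. Theorem~\ref{thm:three} rules out the stronger lower bound for $k=3$.} Concentration bounds from even moments cannot separate these two cases, as both give only Chebyshev's inequality.

A different use of the third degree of independence appears in the work of Gravin and Wang~\cite{GW} on auctions. They showed that Myerson's mechanism keeps a constant fraction of its revenue under $3$-wise independence, but not under pairwise independence. In the pairwise case, two high bids may occur together only as part of a rare large crowd. In the $3$-wise case, one can fix two high bids and exclude the crowd by a union bound. Quicksort also owes its bad cases to rare crowds, namely long runs of pivots that arrive in sorted order. This suggests returning to the following question.

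\begin{question*}
What is the least $k$ for which $k$-wise independence guarantees the usual expected performance of Quicksort and treaps?
\end{question*}

As a concrete example, suppose that a treap computes the priority of a key by evaluating a random polynomial modulo a prime $p\ge n$. A linear polynomial is pairwise independent, a quadratic one is $3$-wise independent, and a cubic one is $4$-wise independent. We will see that a quadratic polynomial is always enough and that a linear one is not.

\subsection{Model: $k$-wise Independent Pivots and Robustness}

We identify the $n\ge2$ keys with their ranks in $[n]=\{1,\dots,n\}$. The input is fixed before the random choices are made. We study both ways of choosing pivots considered in~\cite{KS}.
\begin{description}
\item[Priority model.] The priorities $h(1),\dots,h(n)$ are $k$-wise independent and uniform, either on $[0,1]$ or on $[U]$ for some $U\ge n$. The pivot of each subproblem is a key of least priority, with ties broken arbitrarily. The recursion tree is the \emph{treap}~\cite{SA} with these priorities.
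\item[Sequence model~\cite{KR}.] The variables $Y_1,\dots,Y_n$ are $k$-wise independent and uniform on $[n]$. In round $j$, key $Y_j$ splits its current segment, unless it has already been a pivot. The segments left after round $n$ are finished with arbitrary pivots.
\end{description}
Quickselect uses the same pivots but follows only the subproblem that contains its target. We adapt the terminology of~\cite{GW} from revenues to costs.

\begin{definition}
An algorithm is \emph{$k$-wise-robust} if there is a constant $c$ such that, for every input and every $k$-wise independent source, its expected cost is at most $c$ times its expected cost with mutually independent real priorities. Its \emph{degree of independence-robustness} is the least such $k$.
\end{definition}

We do not treat the variant in which each recursive call draws a fresh position within its own subarray. The results of~\cite{KS} do not cover that variant either.

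\subsection{Our results}

\begin{enumerate}
\item Our main result is that Quicksort, Quickselect and treap search are $3$-wise-robust (Theorem~\ref{thm:three}). Treap updates also keep their $O(1)$ expected rotations.
\item None of the three is pairwise-robust. Their worst-case expected costs under pairwise independence are $\Theta(n\log^2 n)$, $\Theta(n\log n)$ and $\Theta(\log^2 n)$, respectively. The lower bounds (Theorem~\ref{thm:two}) rest on a known bias of linear hashing.
\item Skip lists, which round priorities to geometric levels, are $4$-wise-robust but not $3$-wise-robust (Theorem~\ref{thm:skip}).
\item For every fixed $k\ge2$, the worst-case expected height of a treap with $k$-wise independent real priorities is
\[
\Theta\Big(n^{\frac{k+\kappa}{(2k-1)(\kappa+1)}}\Big),\qquad\text{where }\kappa=\lfloor k/2\rfloor
\]
(Theorem~\ref{thm:height}). This is also the recursion depth of Quicksort. Every additional degree of independence, odd or even, lowers the exponent.
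\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Algorithm} & Quicksort & Quickselect & Treap search & Skip list search & Linear probing\\ \hline
\textbf{Degree} & $3^*$ & $3^*$ & $3^*$ & $4^*$ & $5$~\cite{PPR,PT}\\ \hline
\end{tabular}
\caption{Exact degrees of independence-robustness. Starred entries are proved here.}
\end{table}

\paragraph{Techniques.}
Plot each key against its priority. The ancestors on one side of a key form a monotone chain above an empty region. With $3$-wise independence, a region that should hold $t$ points may be empty with probability of order $1/t$. Charging $t$ ancestors to this event at each scale gives the extra logarithm in the earlier bound. We show that it is enough to charge $t^{4/5}$. To do so we cut the region above the empty one into small cells, so that a long chain must crowd some cell. In each cell we then count triples, in a step that resembles the argument of Gravin and Wang: fix two points, and use the third degree of independence to bound the number of others.

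For the height we need matching lower bounds with exact $k$-wise independence. The counterexamples of~\cite{GW}, like those of~\cite{PT,KS}, balance a bad scenario against scenarios with the opposite correlations. We prove a general lemma that supplies such a balancing distribution, and apply it to a chain planted along a random curve.

\subsection{Related Work}

Seidel and Aragon~\cite{SA} showed that treaps work with $O(\log n)$ random bits, and Mulmuley~\cite{Mul} did the same for randomized incremental constructions. The textbook analysis of these algorithms bounds the probability that one given key has the least priority among $m$ keys. This is the subject of min-wise hashing~\cite{BCFM,Ind,PT,CHLW}. That probability can be $\Omega(\log m/m)$ even with $4$-wise independence~\cite{KS}, so our main theorem cannot be obtained from a general min-wise bound.

The lower bound in Section~\ref{sec:two} is close to earlier work, and its mechanism is not ours. Broder et al.~\cite{BCFM} found a logarithmic min-wise bias of linear maps on an interval of keys. P\u{a}tra\c{s}cu and Thorup~\cite{PT} found such a bias for multiply-shift hashing, and Devroye and Goudjil~\cite{DG} analyzed search trees built from the sequence $\alpha i \bmod 1$. We give a short proof that works for $p=n$, as the sequence model requires.

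Alon, Goldreich and Mansour~\cite{AGM} and O'Donnell and Zhao~\cite{OZ} correct distributions on the Boolean cube to exact $k$-wise independence by mixing. Lemma~\ref{lem:mix} is an analogue of the bound of~\cite{OZ} for continuous coordinates. It uses conditional norms of the kind found in moment inequalities for $U$-statistics~\cite{GLZ}, together with Bourgain's randomization inequality~\cite{Bou}.

\section{Preliminaries}

Let $\tau(y)=h(y)$ in the priority model. In the sequence model let $U=n$ and $\tau(y)=\min\{j:Y_j=y\}$, with $\tau(y)=U+1$ if $y$ is never drawn. In both models the pivot of a subproblem minimizes $\tau$ on it. The \emph{depth} of a key is its number of proper ancestors in the recursion tree. The number of comparisons made by Quicksort is the sum of the depths.

We call $y$ a \emph{record from $x$} if $\tau(y)\le\tau(z)$ for all $z$ between $x$ and $y$, endpoints included. Every ancestor of $x$ is a record from $x$. Conversely, a record $y\ne x$ is an ancestor if the inequality is strict for all $z\neq y$. Two keys in the same leftover segment are records from each other. Hence our bound for Quicksort also covers finishing these segments by a quadratic-time sort.

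\paragraph{Points and boxes.}
We represent the source by $n$ points, namely $(i,h(i))$ for $i\in[n]$, or $(Y_j,j)$ for $j\in[n]$. These points are $k$-wise independent. We call the two coordinates the column and the row. For integer rows, each site of $[n]\times[U]$ holds $1/U$ points in expectation.

A \emph{box} is a product of two intervals. The \emph{area} of a box with $w$ columns and $v$ rows is $wv/U$. For real priorities it is $w$ times the length of the row interval. The expected number of points in a box is its area, or at most its area if the box extends outside the range of the points.

\begin{lemma}[Standard]\label{lem:empty}
Let $N$ be a sum of $k$-wise independent indicators with mean $\mu>0$, where $k\ge 2$. Then $\Pr[N=0]\le1/\mu$. If $\mu\ge1$, then also $\Pr[N=0]=O_k(\mu^{-\kappa})$ for $\kappa=\lfloor k/2\rfloor$.
\end{lemma}
\begin{proof}
The first bound is Chebyshev's inequality. For the second, expand $\E(N-\mu)^{2\kappa}$. Terms in which some index occurs once vanish. Terms with $j\le\kappa$ distinct indices contribute $O_k(\mu^j)$ in total. Markov's inequality gives the bound.
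\end{proof}

\section{Independence-Robustness Degree of Quicksort}

With mutual independence, Quicksort costs $\Theta(n\log n)$, Quickselect costs $\Theta(n)$, and each key has depth $\Theta(\log n)$ in expectation. Section~\ref{sec:two} shows that all three bounds fail for $k=2$, and Section~\ref{sec:three} shows that they hold for $k=3$. Section~\ref{sec:skip} treats skip lists.

\subsection{Quicksort is not Pairwise-Robust}\label{sec:two}

\begin{theorem}\label{thm:two}
Let $p\ge n$ be prime and let $h(x)=(ax+a_0)\bmod p$, with $a,a_0$ independent and uniform in $\mathbb Z_p$. Then every key of $[n]$ has expected depth $\Omega(\log^2n)$. Quicksort makes $\Omega(n\log^2n)$ expected comparisons, and Quickselect makes $\Omega(n\log n)$. For $n=p$ the same holds in the sequence model with $Y_{j+1}\equiv aj+a_0 \pmod p$.
\end{theorem}
\begin{proof}
Both sources are pairwise independent. Write $H_d=\sum_{q\le d}1/q$. We first show that for $1\le d\le p/2$ and $y+d\le n$,
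\begin{equation}\label{eq:linear}
\Pr\big[a\ne0\text{ and }h(y)<h(y+j)\text{ for all }j\in[d]\big]\ \ge\ \frac{H_d}{16d}.
\end{equation}
Let $D=\lfloor p/(2d)\rfloor\ge p/(4d)$. For each coprime pair $(q,r)\in[d]\times[D]$ consider the nonzero slope $a\equiv r/q\pmod p$. These slopes are distinct: if $rq'\equiv r'q$, then $rq'=r'q$, since both products are at most $p/2$.

Write $qa=cp+r$ with $c$ an integer. For $j\in[d]$ we have
\[
\frac{ja}{p}=\frac{jc}{q}+\frac{jr}{qp},\qquad 0<\frac{jr}{qp}\le\frac1{2q}.
\]
Thus $0<(ja\bmod p)\le p-p/(2q)$, and the event in~\eqref{eq:linear} occurs whenever $h(y)<p/(2q)$. Given $a$, this has probability at least $1/(2q)$.

Let $c_q$ be the number of $r\in[D]$ coprime to $q$. For every $Q$,
\[
\sum_{q\le Q}c_q\ge QD\Big(1-\sum_{\pi\text{ prime}}\pi^{-2}\Big)\ge \frac{QD}2 .
\]
Summation by parts gives $\sum_{q\le d}c_q/q\ge DH_d/2$. So the probability in~\eqref{eq:linear} is at least $DH_d/(4p)\ge H_d/(16d)$. Replacing $a$ by $-a$ gives the same bound for the $d$ keys to the left of $y$.

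Now fix a key $x$. One of its sides contains at least $(n-1)/2$ keys. For $d\le(n-1)/2$, the key at distance $d$ on that side is an ancestor of $x$ with probability at least $H_d/(16d)$. If it is, then as a pivot it is compared with at least $d$ keys. Summing over $d$ gives depth $\Omega(\log^2n)$ and Quickselect cost $\Omega(n\log n)$. Summing the depths gives the bound for Quicksort.

In the sequence model, if $a\ne0$, then $\tau-1$ is the inverse of the map $j\mapsto aj+a_0$. Inversion permutes the affine bijections of $\mathbb Z_p$, so~\eqref{eq:linear} holds for $\tau$ as well.
\end{proof}

\subsection{$3$-Wise-Robustness}\label{sec:three}

\begin{theorem}\label{thm:three}
For every $3$-wise independent source, in either model, each key has expected depth at most $176\lceil\log_2n\rceil$. Quicksort makes $O(n\log n)$ expected comparisons, and Quickselect makes $O(n)$. In the priority model, with ties broken by key, inserting or deleting a given key takes $O(1)$ expected rotations.
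\end{theorem}

A set of points is a \emph{chain} if it can be listed with nondecreasing columns and nonincreasing rows. Let $L(B)$ be the largest size of a chain among the points in a box $B$. The next lemma combines a counting step, similar to the conditioning argument of~\cite{GW}, with the familiar fact that a chain meets few cells of a grid. We state it for all $k$, since Section~\ref{sec:height} uses it again.

\begin{lemma}\label{lem:chain}
Let the source be $k$-wise independent, and let $B$ be a box of area $t$. Let $g\ge1$ be an integer that is at most the number of columns of $B$ and, for integer rows, at most its number of rows. Then there is a random variable $W\ge0$ such that
\[
L(B)\le 2(k-1)g+W,\qquad \E W\le\frac{t}{k!}\Big(\frac{4t}{g^2}\Big)^{k-1}.
\]
\end{lemma}
\begin{proof}
Cut each side of $B$ into $g$ nearly equal intervals. Each of the $g^2$ cells has area at most $4t/g^2$. Let $W_j$ be the number of $j$-element sets of points that lie in a common cell. Then $\E W_1\le t$.

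Let $2\le j\le k$, and condition on the positions of $j-1$ given points in a common cell. By $j$-wise independence, every other point keeps its marginal distribution. Hence the expected number of further points in that cell is at most $4t/g^2$. This gives $j\,\E W_j\le(4t/g^2)\,\E W_{j-1}$, so $W=W_k$ has the stated expectation bound.

A chain meets at most $2g-1$ cells, since it moves only right and down. A cell with $N$ points contributes at most $N\le k-1+\binom Nk$ points to the chain. Summing over the cells that the chain meets proves the lemma.
\end{proof}

In particular, for $k=3$ and any event $\event$, however it depends on the points,
\begin{equation}\label{eq:key}
\E\big[L(B)\cdot\ind{\event}\big]\le4g\Pr[\event]+\frac{8t^3}{3g^4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume integer rows, because replacing real priorities $h$ by $\lceil nh\rceil$ preserves all records. Let $R(x,m)$ be the number of records $y$ from $x$ with $m\le y-x<2m$.

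\begin{claim}\label{clm:records}
$\E R(x,m)\le88$ for every key $x$ and integer $m\ge1$.
\end{claim}
\begin{proof}
Assume $x+m\le n$, as otherwise there are no such records. Define
\[
A=\{x,\dots,x+m-1\},\qquad A'=\{x+m,\dots,x+2m-1\},\qquad u_j=2^j\lceil U/m\rceil .
\]
We split the records $y\in A'$ according to $\tau(y)$.

\textbf{Case 1:} $\tau(y)\le u_0$. The expected number of such keys is at most $mu_0/U\le2$.

\textbf{Case 2:} $\tau(y)=U+1$. Such a record exists only if $A\times[U]$ is empty. This has probability at most $1/m$ by Lemma~\ref{lem:empty}, so the contribution is at most $1$.

\textbf{Case 3:} $u_j<\tau(y)\le\min\{2u_j,U\}$ for some $j\ge0$. Let $B_j=A'\times(u_j,2u_j]$, and let $\event_j$ be the event that $A\times[u_j]$ is empty. Both boxes have area $t_j=mu_j/U$. Since $u_j<U$ and $m\le n\le U$,
\[
2^j\le t_j\le\min\{m,u_j\}.
\]
The points $(y,\tau(y))$ of the records in this case form a chain in $B_j$, and there are none unless $\event_j$ occurs. The choice $g=\lceil t_j^{4/5}\rceil\le\min\{m,u_j\}$ is allowed in Lemma~\ref{lem:chain}. So the contribution is at most
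\[
\E\big[L(B_j)\cdot\ind{\event_j}\big]\le\frac{4g}{t_j}+\frac{8t_j^3}{3g^4}\le11\,t_j^{-1/5}\le11\cdot2^{-j/5},
\]
where the first inequality is~\eqref{eq:key} with $\Pr[\event_j]\le1/t_j$, and the second uses $t_j^{4/5}\le g\le2t_j^{4/5}$.

The three cases add up to at most $3+11/(1-2^{-1/5})<88$.
\end{proof}

By reflection, the claim also holds for records to the left of $x$.

\paragraph{Depth and Quicksort.}
Sum Claim~\ref{clm:records} over both sides and over the $\lceil\log_2n\rceil$ powers of two $m<n$. This bounds the expected depth of $x$. Summing over $x$ bounds the cost of Quicksort.

\paragraph{Quickselect.}
Let $x$ be the target and let $z$ be a key at distance $d\ge1$ from it. Every pivot against which $z$ is tested is a common ancestor of $x$ and $z$, possibly $x$ itself. At most one common ancestor lies between $x$ and $z$, endpoints included. Each of the others is a record from $x$ or from $z$ at distance greater than $d$. By Claim~\ref{clm:records}, their expected number is $O(1+\log(n/d))$. The sum over all $z$ is $O(n)$, and the depth of $x$ adds $O(\log n)$.

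\paragraph{Rotations.}
Consider the treap that contains $x$. The number of rotations equals the number of nodes on the left spine of the right subtree of $x$, plus the number on the right spine of its left subtree~\cite{SA}. By symmetry we bound the former. Each of its nodes $y$ is a record from $x+1$ with $h(x)\le h(y)$. The node $y=x+1$ contributes at most $1$. For the others, we repeat the proof of Claim~\ref{clm:records} from $x+1$ with this extra condition.

Case~1 now contributes at most $m(u_0/U)^2\le4/m$, and Case~2 does not occur. In Case~3 we replace $\event_j$ by $\event_j\cap\{h(x)\le2u_j\}$. Given $h(x)$, the other priorities are uniform and pairwise independent. So this event has probability at most $(2u_j/U)/t_j=2/m$. Apply~\eqref{eq:key} with $g=\min\{\lceil(mt_j^3)^{1/5}\rceil,u_j\}$, which is at most $m$. The contribution is
\[
O\big(t_j^{3/5}m^{-4/5}+t_j^3/u_j^4\big)=O\big(t_j^{3/5}m^{-4/5}+(m/U)^3/u_j\big).
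\]
Both $t_j$ and $u_j$ double with $j$, and $t_j\le m$. Hence the sum over $j$ is $O(m^{-1/5}+(m/U)^3)$. The sum over powers of two $m\le U$ is $O(1)$.
\end{proof}

For a pairwise independent source, use Lemma~\ref{lem:chain} with $k=2$ and $g=\lceil t_j\rceil$ in Case~3. Each $j$ then contributes at most $6$, so $\E R(x,m)=O(\log 2m)$. This recovers the upper bounds of~\cite{KS} for $k=2$ and gives $O(n\log n)$ for Quickselect. Thus all the bounds in Theorem~\ref{thm:two} are tight.

\subsection{Skip Lists are not $3$-Wise-Robust}\label{sec:skip}

The proof above needs enough distinct priorities to cut a box into small cells. A skip list~\cite{Pugh} keeps only the \emph{level} of a key, which is the number of leading binary zeros of its priority in $[0,1]$. In a search for $x$, let $S_i$ count the keys $y<x$ of level exactly $i$ with no key of higher level strictly between $y$ and $x$. The search makes $\sum_iS_i$ forward steps and one downward step per level. By the union bound, the expected number of levels is $O(\log n)$ for any source.

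\begin{theorem}\label{thm:skip}
The expected search cost of a skip list can be $\Omega(\log^2n)$ with $3$-wise independent priorities. It is $O(\log n)$ with $4$-wise independent priorities.
\end{theorem}
\begin{proof}
Let $n=2^w$, and identify the keys in increasing order with $\mathbb F_2^w$ in lexicographic order. Let the binary digits of $h(y)$ be $f_1(y),f_2(y),\dots$, for independent uniformly random affine functions $f_i$. Any three distinct points of $\mathbb F_2^w$ are affinely independent, so $h$ is $3$-wise independent. We search for a value larger than all keys.

Fix $i<w$. By Lemma~\ref{lem:empty}, the set $V$ of keys of level at least $i$ is nonempty with probability at least $1/2$. It is then an affine subspace of dimension at least $w-i$. Its upper half is an affine subspace, obtained by fixing the first nonconstant coordinate. By induction, so are its last $2^j$ elements for each $j\le\dim V$. With probability $2^{-j-1}$ the function $f_{i+1}$ equals $1$ on all of them, and then $S_i\ge2^j$. Hence
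\[
\E S_i\ge\frac12\sum_{j=1}^{w-i}2^{j-1}\cdot2^{-j-1}=\frac{w-i}{8},
\]
and the sum over $i$ is $\Omega(w^2)$.

The upper bound is a fourth-moment argument in the manner of~\cite{KS}. Keys within distance $2^{i+1}$ of $x$ contribute at most $1$ to $\E S_i$. For $t=1,2,4,\dots$ let $m=2^{i+1}t$, and let $N$ count the keys $y$ of level $i$ with $m<x-y\le2m$. Its mean and variance are at most $t$. These keys contribute only if none of the $m$ keys just before $x$ has level above $i$. By Lemma~\ref{lem:empty} this has probability $q=O(t^{-2})$. By Cauchy--Schwarz their contribution is at most $tq+\sqrt{tq}=O(t^{-1/2})$. Thus $\E S_i=O(1)$. For $i>\log_2n$ we use $\E S_i\le n2^{-i}$ instead.
\end{proof}

\section{Height of a Treap under $k$-wise Independence}\label{sec:height}

Theorem~\ref{thm:three} controls each key separately. We now turn to the deepest key, for which no fixed degree of independence gives a logarithmic bound. In this section and the appendices, priorities are real, $k\ge2$ is fixed, and implicit constants depend only on $k$. Let
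\[
\kappa=\lfloor k/2\rfloor,\qquad\beta=\frac{k+\kappa}{2k-1}.
\]

\begin{theorem}\label{thm:height}
The supremum of the expected height of an $n$-key treap, over all $k$-wise independent uniform priorities in $[0,1]$, is $\Theta\big(n^{\beta/(\kappa+1)}\big)$.
\end{theorem}

\subsection{Upper Bound}

Let $\alpha=2k-1$. For every box $B$ of area $t\ge1$ and every $z>0$,
\begin{equation}\label{eq:tail}
\Pr[L(B)\ge z]=O(t^k/z^{\alpha}).
\end{equation}
This is trivial if $z<4k$ or if $z$ exceeds the number of columns of $B$. Otherwise apply Lemma~\ref{lem:chain} with $g=\lfloor z/(4k)\rfloor$. Then $L(B)\ge z$ implies $W\ge z/2$, and Markov's inequality gives~\eqref{eq:tail}.

Let $1\le t\le m\le n$ be powers of two. Consider the blocks of keys $J=(im,(i+1)m]$ with $1\le i\le n/m$, and write $J^-=((i-1)m,im]$. For $t\ge2$, let $\event(J,t)$ be the event that $J^-\times[0,t/(2m)]$ is empty. For $t=1$, let it be the sure event. By Lemma~\ref{lem:empty}, its probability is $O(t^{-\kappa})$. Define
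\[
M_{m,t}=\max_J\ L\big(J\times[0,t/m]\big)\cdot\ind{\event(J,t)}.
\]

Let $y\ge x+2$ be a record from $x$. Choose the power of two $m$ with $2m\le y-x<4m$, and the least power of two $t\ge1$ with $h(y)\le t/m$. If $J$ is the block containing $y$, then $J^-$ lies between $x$ and $y$, so $\event(J,t)$ occurs. For given $x$ and $m$, at most three blocks $J$ arise. Hence, simultaneously for all $x$, the number of ancestors to the right of $x$ is at most $1+3\sum_{m,t}M_{m,t}$. The left side is symmetric.

Put $q_t=\min\{1,nt^{-\kappa-1}\}$. A union bound over the at most $n/m\le n/t$ blocks gives
\[
\Pr[M_{m,t}\ge z]=O\Big(\min\Big\{q_t,\frac{nt^k}{mz^\alpha}\Big\}\Big).
\]
Integrating over $z>0$, and then summing over powers of two $m\ge t$, we get
\[
\E M_{m,t}=O\Big(q_t^{1-1/\alpha}\big(nt^k/m\big)^{1/\alpha}\Big),\qquad
\sum_{m\ge t}\E M_{m,t}=O\Big(q_t^{1-1/\alpha}\big(nt^{k-1}\big)^{1/\alpha}\Big).
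\]
The last expression grows as a positive power of $t$ up to $t^*=n^{1/(\kappa+1)}$. Beyond $t^*$ its exponent in $t$ is $-(k-1)(2\kappa+1)/\alpha<0$. So the sum over powers of two $t$ is within a constant factor of the value at $t^*$, which is $(t^*)^\beta$. This proves the upper bound. \qed

\subsection{Lower Bound}

It is enough to plant many records in one block of keys.

\begin{claim}\label{clm:block}
There is $c>0$ such that, for all large $t$, some $k$-wise independent uniform priorities on $[t]$ have at least $ct^\beta$ records from key $1$ with probability at least $ct^{-\kappa}$.
\end{claim}

Indeed, let $t=\lfloor n^{1/(\kappa+1)}\rfloor$. Use independent copies of this distribution on $t^\kappa$ disjoint blocks of $t$ consecutive keys, and independent uniform priorities on the remaining keys. The result is $k$-wise independent and almost surely has no ties. With probability at least $1-e^{-c}$, the first key of some block has depth at least $ct^\beta-1$. This gives the lower bound in Theorem~\ref{thm:height}.

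To prove the claim, we build a distribution that has many records but is not $k$-wise independent. We then mix it with a second distribution that cancels its correlations. The weight it can receive in this mixture is governed by the following seminorm.

For a bounded function $F$ on $[0,1]^t$, let $\E_i$ denote integration over $x_i$. Put
\[
\E_S=\prod_{i\in S}\E_i,\qquad \Delta_S=\prod_{i\in S}(\mathrm{Id}-\E_i),\qquad F_S=\Delta_S\E_{[t]\setminus S}F.
\]
Then $F=\sum_SF_S$ is the Hoeffding decomposition. The component $F_S$ depends only on $x_S$ and has mean zero in each of these coordinates. Define
\[
\kn{F}^2=\max_{|I|\le k}\ \operatorname*{ess\,sup}_{x_I}\sum_{S\supseteq I,\ |S|\le k}\E\big[F_S^2\mid x_I\big],
\]
where the expectations are under the uniform measure.

\begin{lemma}\label{lem:mix}
There is a constant $C_k$ with the following property. For every bounded probability density $\nu$ on $[0,1]^t$, some mixture that gives $\nu$ weight $1/(1+C_k\kn{\nu-1})$ has uniform and $k$-wise independent coordinates.
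\end{lemma}

The proof is in Appendix~\ref{app:mix}.

\begin{proof}[Proof of Claim~\ref{clm:block}]
\textbf{Case 1:} $k=2$. Here $\beta=\kappa=1$. Let $h(i)=(\theta-ia)\bmod1$, with $\theta,a$ independent and uniform on $[0,1]$. These priorities are pairwise independent. With probability $1/(4t)$ we have $\theta\ge1/2$ and $0<a<1/(2t)$, and then all keys are records.

\textbf{Case 2:} $k\ge3$. Here $\beta<1$. Let
\[
b=\lfloor t^{\beta/15}\rfloor,\qquad\ell=b^{15}=\Theta(t^\beta),\qquad\rho=\ell/t.
\]
Split $[t]$ into $\ell$ consecutive groups, each of size between $t/(2\ell)$ and $2t/\ell$. Place the groups from left to right at the leaves of a complete $b$-ary tree of depth $15$.

Draw independent uniform variables in $[0,1]$: one $\xi_v$ for each non-root node $v$, one $\zeta_i$ for each key $i$, and a shift $\theta$. Let $v_1,\dots,v_{15}$ be the path to the group of key $i$, where $v_r$ is child number $c_r\in\{0,\dots,b-1\}$ of its parent. Set
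\[
\gamma_i=\sum_{r=1}^{15}\frac{2c_r+\xi_{v_r}}{(2b)^r}+\frac{\zeta_i}{(2b)^{15}},\qquad Z_i=(\theta-\gamma_i)\bmod1 .
\]
Assign to $v_r$ the interval of length $(2b)^{-r}$ that starts at the $r$-th partial sum, and assign $[0,1]$ to the root. The intervals of the children of a node lie inside its own interval, in order and with disjoint interiors. Thus $\gamma_i\in[0,1]$, and almost surely $\gamma_i<\gamma_{i'}$ whenever $i$ is in an earlier group than $i'$.

The distribution $\nu$ is as follows. Draw a uniform sign $\sigma$, and mark each key independently with probability $\rho$.
\begin{description}
\item[Marked keys:] set $h(i)=Z_i$.
\item[Unmarked keys:] draw $h(i)$ independently and uniformly from $[\frac12,1]$ if $\sigma=1$, and from $[0,\frac12)$ if $\sigma=-1$.
\end{description}

With probability $1/8$ we have $\sigma=1$ and $\theta\in[\frac14,\frac12)$. Condition on this event. For large $t$, the groups with $c_1<\lfloor b/4\rfloor$ form a prefix of at least $\ell/8$ groups. In these groups $\gamma_i\le1/4$, so $Z_i=\theta-\gamma_i<1/2$. Therefore, if such a group has a marked key, its marked key of least priority is a record from key $1$. Each group has a marked key independently, with probability at least $1-e^{-1/2}>1/3$. By Chebyshev's inequality, for large $t$ there are at least $\ell/32$ records with overall probability at least $1/16$ under $\nu$.

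\begin{claim}\label{clm:norm}
The distribution $\nu$ has a bounded density, and $\kn{\nu-1}=O(t^\kappa)$.
\end{claim}

We prove Claim~\ref{clm:norm} in Appendix~\ref{app:norm}. Together with Lemma~\ref{lem:mix}, it gives a $k$-wise independent mixture in which $\nu$ has weight $\Omega(t^{-\kappa})$. This proves Claim~\ref{clm:block}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

We construct a function with a small supremum norm and the same low-order components as $\nu-1$. The method is the classical one of truncating and then correcting the error. Pointwise statements below hold almost everywhere.

We use two published inequalities. Let $\varepsilon_i$ be independent uniform signs, and write $\varepsilon_S=\prod_{i\in S}\varepsilon_i$.
\begin{itemize}
\item Randomization (\cite{Bou}; see \cite[Section 10.4]{OD}): for every bounded $F$,
\[
\E\Big(\sum_S2^{-|S|}F_S\Big)^4\le\E\Big(\sum_S\varepsilon_SF_S\Big)^4.
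\]
\item Bonami's lemma (\cite[Section 9.1]{OD}): for real coefficients $a_S$,
\[
\E\Big(\sum_{|S|\le k}a_S\varepsilon_S\Big)^4\le9^k\Big(\sum_{|S|\le k}a_S^2\Big)^2.
\]
\end{itemize}

\begin{claim}\label{clm:fourth}
Let $P$ be bounded, with $P_S=0$ for $|S|>k$. Then $\E[P^4\mid x_I]\le A\kn{P}^4$ for all $|I|\le k$, where $A=4608^k$.
\end{claim}
\begin{proof}
First consider any bounded $Q$ with $Q_S=0$ for $|S|>k$. Applying the two inequalities to $\sum_S2^{|S|}Q_S$ gives $\E Q^4\le144^k\,\E(\sum_SQ_S^2)^2$. Moreover,
\[
\E\Big(\sum_SQ_S^2\Big)^2=\sum_S\E\Big[Q_S^2\sum_{J\subseteq S}\ \sum_{T:\,T\cap S=J}\E[Q_T^2\mid x_J]\Big]\le2^k\kn{Q}^2\sum_S\E Q_S^2\le2^k\kn{Q}^4,
\]
where the equality follows by conditioning on $x_S$, and both inequalities use the definition of the seminorm. Hence $\E Q^4\le288^k\kn{Q}^4$.

Now fix $x_I$, and let $Q=P(x_I,\cdot)$ be the resulting function of the other coordinates. Its components are $Q_T=\sum_{J\subseteq I}P_{J\cup T}$ for $T\cap I=\emptyset$. For $K$ disjoint from $I$, Minkowski's inequality gives
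\[
\Big(\sum_{T\supseteq K}\E[Q_T^2\mid x_K]\Big)^{1/2}\le\sum_{J\subseteq I}\Big(\sum_{S\supseteq J\cup K}\E[P_S^2\mid x_{J\cup K}]\Big)^{1/2}\le2^k\kn{P}.
\]
Thus $\kn{Q}\le2^k\kn{P}$, and the claim follows since $288\cdot16=4608$.
\end{proof}

\begin{claim}\label{clm:project}
If $H$ is bounded and $\E[H^2\mid x_J]\le\delta^2$ for all $|J|\le k$, then $\kn{H}\le2^k\delta$.
\end{claim}
\begin{proof}
Fix $|I|\le k$ and $x_I$. The functions $H_S$ with $S\supseteq I$ are orthogonal in the remaining coordinates, and their sum is $\Delta_IH$. Therefore
\[
\sum_{S\supseteq I}\E[H_S^2\mid x_I]=\E[(\Delta_IH)^2\mid x_I].
\]
The function $\Delta_IH$ is a signed sum of the $2^{|I|}$ functions $\E_{I\setminus J}H$ with $J\subseteq I$. By Jensen's inequality, $\E[(\E_{I\setminus J}H)^2\mid x_I]\le\E[H^2\mid x_J]\le\delta^2$. Minkowski's inequality completes the proof.
\end{proof}

We now prove the lemma. Let $F=\nu-1$ and $M=\kn{F}$. If $M=0$, then $\nu$ itself is uniform on any $k$ coordinates. Otherwise, put $\lambda=2^{k+1}\sqrt A$ and
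\[
P=\sum_{|S|\le k}F_S,\qquad G_1=P\cdot\ind{|P|\le\lambda M},\qquad H=P-G_1.
\]
Since $H^2\le P^4/(\lambda M)^2$, Claims~\ref{clm:fourth} and~\ref{clm:project} give
\[
\kn{F-G_1}=\kn{H}\le2^k\sqrt A\,M/\lambda=M/2.
\]
This step used only that $F$ is bounded and $\kn{F}\le M$. So we may repeat it with $F-G_1$ and $M/2$, and so on. We obtain functions $G_r$ with
\[
|G_r|\le2^{1-r}\lambda M,\qquad \kn{F-G_1-\dots-G_r}\le2^{-r}M.
\]
The series $G=\sum_rG_r$ converges uniformly. It satisfies $|G|\le2\lambda M$ and $G_S=F_S$ for all $|S|\le k$.

In particular $\E G=0$, so $\eta=1-G/(2\lambda M)$ is a probability density. The mixture
\[
\frac{\nu+2\lambda M\eta}{1+2\lambda M}=1+\frac{F-G}{1+2\lambda M}
\]
has no components of sizes $1,\dots,k$. Hence its marginal on any $k$ coordinates is uniform. The lemma holds with $C_k=2\lambda$. \qed

\section{Proof of Claim~\ref{clm:norm}}\label{app:norm}

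\paragraph{Densities of the curve.}
Let $f_T$ be the joint density of $(Z_i)_{i\in T}$, with $f_\emptyset=1$. Because of the shift $\theta$, we have $f_T=1$ when $|T|=1$. For distinct keys $y,y'$, let $r(y,y')$ be the first depth at which their paths differ, or $15$ if they are in the same group. Put $D(y,y')=(2b)^{r(y,y')}$. A node at depth $r-1$ has at most $2t/b^{r-1}$ keys below it, so
\[
D(y,y')\le2^{15}\ell,\qquad\sum_{y\ne y'}D(y,y')=O(bt).
\]

Let $T\ne\emptyset$ and $y\notin T$, and put $r=\max_{y'\in T}r(y,y')$. If $y$ shares its group with a key of $T$, consider the variable $\zeta_y$. Otherwise consider $\xi_v$, where $v$ is the node at depth $r$ on the path of $y$. This variable does not affect $(Z_i)_{i\in T}$. Given all the other variables, it makes $Z_y$ uniform on an arc of length $(2b)^{-r}$. So all the densities $f_T$ exist, and
\[
\|f_{T\cup\{y\}}\|_\infty\le\|f_T\|_\infty\cdot\max_{y'\in T}D(y,y').
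\]
In particular, $\nu$ has a bounded density.

Let $B_0=1$ and $B_i=\ell^{i-1}$ for $i\ge1$. Adding keys one at a time shows that, for $|J|=i\le j\le k$,
\begin{equation}\label{eq:dens}
\|f_J\|_\infty=O(B_i),\qquad\sum_{T\supseteq J,\ |T|=j}\|f_T\|_\infty=O\big(B_i(bt)^{j-i}\big).
\end{equation}

The function $\Delta_Tf_T$ is a signed sum of the marginals $f_K$ with $K\subseteq T$. Taking a marginal does not increase the supremum norm. So for $J\subseteq T$,
\[
\E[f_K^2\mid x_J]\le\|f_K\|_\infty\, f_{K\cap J}(x_{K\cap J})\le\|f_T\|_\infty\|f_J\|_\infty.
\]
Together with~\eqref{eq:dens}, this yields
\begin{equation}\label{eq:curve}
\sum_{T\supseteq J,\ |T|=j}\E\big[(\Delta_Tf_T)^2\mid x_J\big]=O\big(B_i^2(bt)^{j-i}\big).
\end{equation}

\paragraph{Components of $\nu$.}
Let $\varphi=1$ on $[\frac12,1]$ and $\varphi=-1$ on $[0,\frac12)$. Given $\sigma$, an unmarked key has density $1+\sigma\varphi$. Summing over the set $T$ of marked keys in $S$, the marginal of $\nu$ on $S$ is the average over $\sigma$ of
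\[
\sum_{T\subseteq S}\rho^{|T|}(1-\rho)^{|S\setminus T|}f_T\prod_{y\in S\setminus T}\big(1+\sigma\varphi(x_y)\big).
\]
Applying $\Delta_S$ and averaging over $\sigma$ gives
\[
\nu_S=\sum_{T\subseteq S,\ |S\setminus T|\text{ even}}\rho^{|T|}(1-\rho)^{|S\setminus T|}\,(\Delta_Tf_T)\prod_{y\in S\setminus T}\varphi(x_y).
\]
The terms with $|T|=1$ vanish, since then $f_T=1$.

Fix $|I|\le k$ and $x_I$. By Cauchy--Schwarz and $|\varphi|=1$,
\[
\sum_{S\supseteq I,\ |S|\le k}\E[\nu_S^2\mid x_I]\le2^k\sum_{S,T}\rho^{2|T|}\,\E\big[(\Delta_Tf_T)^2\mid x_{I\cap T}\big],
\]
where $S$ ranges over the same sets and $T\subseteq S$ has $|S\setminus T|$ even. Group the pairs $(S,T)$ by $J=I\cap T$, by $j=|T|$ and by $e=|S\setminus T|$. There are $O(1)$ groups. In each nonzero group, $j+e\le k$, $e$ is even and $j\ne1$. Given $T$, there are at most $t^e$ choices of $S$. Put $i=|J|$ and $s=\ell^2/t=\rho\ell=\rho^2t$. By~\eqref{eq:curve}, the group contributes
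\begin{equation}\label{eq:group}
O\big((\rho^iB_i)^2\,(bs)^{j-i}\,t^e\big).
\end{equation}

\paragraph{Bounding each group.}
We have $s=\Theta(t^{(2\kappa+1)/(2k-1)})$. For $k\ge3$ this exponent lies in $(\frac12,\frac57]$, and for odd $k$ it is at most $\frac35$. Since $b\le t^{1/15}$,
\[
bs=O(t),\qquad t=O(s^2),\qquad\text{and}\quad bs=O(t^{2/3})\text{ for odd }k.
\]

\textbf{Case 1:} $i\ge1$. Here $\rho^iB_i=s^i/\ell$, and both $bs$ and $t$ are $O(s^2)$. So~\eqref{eq:group} is $O(s^{2k}/\ell^2)$. This is $O(t^{2\kappa})$, because $s^k/\ell=\ell^{2k-1}/t^k=\Theta(t^\kappa)$.

\textbf{Case 2:} $i=0$ and $j+e\le2\kappa$. Then~\eqref{eq:group} is $O(t^{j+e})=O(t^{2\kappa})$.

\textbf{Case 3:} $i=0$ and $j+e>2\kappa$. Then $k$ is odd and $j+e=k$. Since $e$ is even and $j\ne1$, we have $j\ge3$. So~\eqref{eq:group} is $O(t^{2j/3+e})=O(t^{k-1})=O(t^{2\kappa})$.

Subtracting $1$ from $\nu$ only removes its constant component. Therefore $\kn{\nu-1}^2=O(t^{2\kappa})$, as claimed. \qed

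\end{document}
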